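\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The limits of stepping up with three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With four colors, the Ramsey number of triples is doubly exponential, by the stepping-up construction of Erd\H{o}s and Hajnal. With three colors its order of growth is an open problem, and the best lower bound, due to Conlon, Fox and Sudakov, is $2^{n^{c\log n}}$. Both constructions color triples of leaves of a binary tree, and in both the color is determined by the node where the two closer leaves split together with the third leaf. We call every such coloring nodal, however it depends on that node and that leaf. We solve the three color problem for nodal colorings: the depth needed to force a monochromatic set of size $n$ is $n^{\Theta(\log n)}$. So the bound of Conlon, Fox and Sudakov is optimal in this class. We also show that, for any fixed number of colors, depth $n^{O(\log n)}$ forces $n$ leaves spanning at most two colors. Both results extend to colorings built from several trees. We do not settle these problems for arbitrary colorings.
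\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The growth of Ramsey numbers for triples has resisted determination since the work of Erd\H{o}s, Hajnal and Rado \cite{EHR}. Let us fix some terminology. We identify a positive integer $q$ with $\{0,\ldots,q-1\}$, and $\log$ is the binary logarithm. A \emph{$q$-coloring} of the triples of a set $V$ is a function $\chi:[V]^3\to q$. A set $H \subseteq V$ \emph{spans} the colors in $\chi([H]^3)$, and is \emph{monochromatic} if it spans at most one. The least size of $V$ which guarantees a monochromatic $n$-element set is denoted by $r_3(n;q)$.

Erd\H{o}s and Rado \cite{ER} proved that $r_3(n;q)\leq 2^{2^{O_q(n)}}$. For $q\geq 4$ this is the right order, by the stepping-up construction of Erd\H{o}s and Hajnal (see \cite[\S 4.7]{GRS}). For $q=2$ a doubly exponential lower bound was conjectured in \cite{EHR}, and the correct tower height is described as a main open question in the recent paper \cite{GHMS}. For $q=3$ the best known order of growth from below is the following.

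\begin{theorem}[Conlon, Fox and Sudakov \cite{CFS}]\label{thm:CFS}
There is $c>0$ such that $r_3(n;3)\geq 2^{n^{c\log n}}$ for all large $n$.
\end{theorem}

This leaves two well-known problems.
\begin{enumerate}
\item[(P1)] Is $r_3(n;3)$ doubly exponential?
\item[(P2)] Is there a fixed $q$ for which the triples of a set of size doubly exponential in $n$ can be $q$-colored so that every $n$ points span at least three colors?
\end{enumerate}
The second was asked by Conlon, Fox and R\"odl \cite{CFR}. It belongs to the study of sets spanning few colors, which was begun in \cite{EHR} and continued by Dubroff, Gir\~ao, Hurley and Yap \cite{DGHY}.

The colorings of Erd\H{o}s and Hajnal and of Conlon, Fox and Sudakov are defined on $\{0,1\}^D$, the set of leaves of a binary tree. Among three leaves, two are closer to each other than to the third. These colorings look only at the two levels where the triple splits, and at the side on which the third leaf lies. This discards almost all the available information, so one may hope to do better by using more. The aim of this paper is to determine what happens when the color may depend on the whole of the lower splitting node and on the whole of the third leaf.

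\begin{definition}\label{def:nodal}
Write $x\wedge y$ for the longest common initial segment of $x$ and $y$. A coloring $\chi:[\{0,1\}^D]^3\to q$ is \emph{nodal} if there is a function $F:\{0,1\}^{<D}\times\{0,1\}^D\to q$ such that
$$
\chi(\{x,y,z\})=F(x\wedge y,z)
$$
whenever $x\neq y$ and $z$ does not extend $x\wedge y$.
\end{definition}

No assumption is made on $F$. It may be random, it may read the digit of $z$ at the level of $x\wedge y$, or it may mix such behaviors differently in different parts of the tree. There are $q^{\Theta(4^D)}$ nodal colorings, while only $q^{O(D^2)}$ colorings depend on levels and sides alone. We answer (P1) and (P2) negatively for this class.

\begin{theorem}\label{thm:three}
There is a constant $C$ such that, if $n\geq 2$ and $D\geq n^{C\log n}$, then every nodal $3$-coloring of the triples of $\{0,1\}^D$ has a monochromatic set of size $n$. This is optimal up to the value of $C$.
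\end{theorem}

\begin{theorem}\label{thm:few}
For each $q$ there is $C_q$ such that, if $n\geq 2$ and $D\geq n^{C_q\log n}$, then every nodal $q$-coloring of the triples of $\{0,1\}^D$ has a set of size $n$ spanning at most two colors.
\end{theorem}

To our knowledge, the best bound previously available for this class was the general bound $D=2^{O_q(n)}$ of Erd\H{o}s and Rado. Since the four color construction of Erd\H{o}s and Hajnal is nodal, four is exactly the number of colors at which nodal colorings become doubly exponential. We stress that our theorems give no new upper bound for $r_3(n;3)$ itself. Problems (P1) and (P2) for arbitrary colorings are not settled here.

Both theorems are proved by repeatedly doubling a homogeneous set. To join two such sets $A$ and $B$, every leaf of $B$ must give the right color to every node of $A$, and conversely. Each of these two demands is easy to meet alone. But if $B$ is fixed first, then each of its leaves may discard a constant fraction of the levels available for $A$, and the loss is exponential in $|B|$. We show that $B$ can be chosen so that the loss is polynomial. The tools are the mistake bound of Littlestone \cite{Littlestone}, the incompressibility method (see \cite{LV}), and von Neumann's rejection sampling \cite{vN}.

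The remaining sections are as follows.
\begin{itemize}
\item In \S\ref{s:prelim}, we fix notation and prove some elementary facts about trees.
\item In \S\ref{s:ramsey}, we state the Doubling Lemma and deduce Theorems \ref{thm:three} and \ref{thm:few}.
\item In \S\ref{s:doubling}, we prove the Doubling Lemma.
\item In \S\ref{s:several}, we extend the results to colorings built from several trees.
\item In \S\ref{s:questions}, we ask some questions.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Trees}

The \emph{leaves} are the elements of $\{0,1\}^D$, ordered lexicographically. The \emph{nodes} are the elements of $\{0,1\}^{<D}$, and the \emph{levels} are the integers $j<D$. The initial segment of $x$ of length $j$ is $x\uh j$, and the next digit is $x(j)$. For a set $S$ of leaves and a string $u$, let $S_u$ be the set of leaves in $S$ extending $u$. The \emph{nodes of $S$} are the strings $x\wedge y$ for distinct $x,y\in S$.

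Two nonempty sets $X,Z$ of leaves form a \emph{split} if, for some node $u$, all leaves in $X$ extend $u0$ and all leaves in $Z$ extend $u1$. A \emph{$0$-tree} is a singleton. A \emph{$(d+1)$-tree} is the union of two $d$-trees which form a split. A $d$-tree is isomorphic to $\{0,1\}^d$ with its order and its nodes, so a nodal coloring restricts to a nodal coloring on it.

Fix $F$ as in Definition \ref{def:nodal}. A set $S$ is \emph{$(\alpha,\beta)$-homogeneous} if, for every node $u$ of $S$ and every $z\in S - S_u$,
$$
F(u,z)=\begin{cases}\alpha, & \text{if $z$ lies to the right of $S_u$;}\\ \beta, & \text{if $z$ lies to the left of $S_u$.}\end{cases}
$$
Such a set spans no colors other than $\alpha$ and $\beta$.

\begin{lemma}\label{lem:split}
If $S\subseteq\{0,1\}^D$ and $|S|\geq 2$, then $S$ contains a split $(X,Z)$ with $|X|,|Z|\geq |S|/(2D)$.
\end{lemma}

\begin{proof}
Descend from the root, always to a child having at least as many elements of $S$ as its sibling. The $D$ siblings left behind together have $|S|-1$ elements of $S$. One of them has at least $|S|/(2D)$, and so does the child preferred to it.
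\end{proof}

\subsection{Content}

Let $p$ be a probability measure on the leaves, and write $p(u)$ for the measure of the set of leaves extending $u$. For a set $\cC$ of nodes and a leaf $x$ with $p(x)>0$, the \emph{content} of $x$ on $\cC$ is
$$
I_p(x,\cC)=\sum_{j:\ x\uh j\in\cC}\log\frac{p(x\uh j)}{p(x\uh (j+1))}.
$$
The content on the set of all nodes is $-\log p(x)$. Therefore
\begin{equation}\label{eq:content}
\prod_{j:\ x\uh j\notin\cC}\frac{p(x\uh(j+1))}{p(x\uh j)}=p(x)\,2^{I_p(x,\cC)}.
\end{equation}
If $p$ is uniform on $X$, then we write $I_X$ for $I_p$.

\begin{lemma}\label{lem:prune}
Suppose that every $x\in S$ has $p(x)>0$ and $I_p(x,\cC)\geq a$. Then $S$ has a subset of size at least $p(S)2^a$, all of whose nodes are in $\cC$.
\end{lemma}

\begin{proof}
At each node $u\notin\cC$ with $p(u)>0$, independently keep just one child, keeping $ui$ with probability $p(ui)/p(u)$. Two surviving leaves can split only at a node in $\cC$. By \eqref{eq:content}, the expected number of survivors in $S$ is at least $p(S)2^a$.
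\end{proof}

\subsection{Predictors}

A \emph{predictor} is a function $g$ from nodes to $\{0,1\}$. A level $j$ is a \emph{mistake of $g$ on $\cC$ along $x$} if $x\uh j\in\cC$ and $x(j)\neq g(x\uh j)$. Let $\rk(S,\cC)$ be the largest $d$ such that $S$ contains a $d$-tree with all its nodes in $\cC$. We put $\rk(\emptyset,\cC)=-1$.

The first part of the next lemma is Littlestone's argument \cite{Littlestone}. The second part is a weak form of the Sauer--Shelah lemma for trees (see \cite{Bhaskar}).

\begin{lemma}\label{lem:predict}
Let $S\subseteq\{0,1\}^D$.
\begin{enumerate}
\item For every $\cC$, some predictor makes at most $\rk(S,\cC)$ mistakes on $\cC$ along each $x\in S$.
\item If $|S|\geq (D+1)^r$ and $D \geq 1$, then $S$ contains an $r$-tree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g(u)$ be an $i$ which maximizes $\rk(S_{ui},\cC)$. For $x\in S$, the numbers $\rk(S_{x\uh j},\cC)$ are nonnegative and nonincreasing in $j$. If $j$ is a mistake on $\cC$, then both children of $x\uh j$ have rank at least $\rk(S_{x\uh(j+1)},\cC)$. As $x \uh j \in \cC$, the rank at $x\uh j$ is then strictly larger.

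(2) Apply (1) with $\cC$ the set of all nodes. A leaf is determined by its set of mistakes, so $|S|\leq (D+1)^{\rk(S,\cC)}$.
\end{proof}

On the other hand, a fixed predictor rarely does well where the content is large.

\begin{lemma}\label{lem:count}
Let $g$ be a predictor, $\cC$ a set of nodes and $0<\gamma\leq 1/2$. Consider the leaves $x$ with $I_p(x,\cC)\geq a$ along which $g$ makes at most $\gamma D$ mistakes on $\cC$. Their total measure is at most $2^{2\sqrt{\gamma}D-a}$.
\end{lemma}

\begin{proof}
Fix a set $M$ of levels and descend randomly from the root. At a node outside $\cC$, move according to $p$ (arbitrarily, if the node has measure zero). At a node $u\in\cC$, disobey $g$ if $|u|\in M$ and obey it otherwise. By \eqref{eq:content}, a leaf $x$ with $p(x)>0$ whose set of mistakes is $M$ is reached with probability $p(x)2^{I_p(x,\cC)}$. So those of them with content at least $a$ have measure at most $2^{-a}$.

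There are at most $2^{H(\gamma)D}$ sets $M$ with $|M|\leq\gamma D$, where $H$ is the binary entropy function, and $H(\gamma)\leq 2\sqrt\gamma$.
\end{proof}

\section{The Ramsey theorems}\label{s:ramsey}

For a nodal coloring given by $F$, a leaf $z$ and a color $c$, let
$$
\cC^c(z)=\{u: F(u,z)=c\}.
$$
Our main technical result is the following.

\begin{lemma}[Doubling Lemma]\label{lem:doubling}
Let $\Lambda\geq 64$, $r\geq1$ and $d\geq 0$ be integers with $2^d\leq\Lambda$, and suppose that $D=\Lambda^{25}r<2^\Lambda$. Fix a nodal coloring on $\{0,1\}^D$, colors $\alpha,\beta$ and a split $(X,Z)$. Assume the following.
\begin{enumerate}
\item[(D1)] Every $r$-tree contains an $(\alpha,\beta)$-homogeneous $d$-tree.
\item[(D2)] At least a $1/\Lambda$ fraction of the pairs $(x,z)\in X\times Z$ satisfy
$$
I_X(x,\cC^\alpha(z))\geq D/\Lambda\quad\text{and}\quad I_Z(z,\cC^\beta(x))\geq D/\Lambda.
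$$
\end{enumerate}
Then there is an $(\alpha,\beta)$-homogeneous $(d+1)$-tree.
\end{lemma}

We postpone the proof to \S\ref{s:doubling} and first draw the consequences.

\subsection{Arbitrarily many colors}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Assume $q\geq2$. Let $d=\lceil\log n\rceil$ and $\Lambda=2^{d+a}$. We choose the integer $a$, depending only on $q$, so large that $\Lambda\geq\max\{64,q^2\}$ and $\Lambda^{25q^2d}<2^\Lambda$ for all $d\geq1$.

We prove the following by induction on $m$. Suppose that integers $0\leq d_{\alpha\beta}\leq d$ are given for $\alpha,\beta<q$, and that their sum is $m$. Then every nodal $q$-coloring of depth $D=\Lambda^{25m}$ has, for some $(\alpha,\beta)$, an $(\alpha,\beta)$-homogeneous $d_{\alpha\beta}$-tree.

This is trivial if some $d_{\alpha\beta}$ is $0$. Otherwise, suppose that it fails. Let $X$ and $Z$ be the two halves of $\{0,1\}^D$. For each $(x,z)\in X\times Z$,
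$$
\sum_{c<q} I_X(x,\cC^c(z))=\sum_{c<q} I_Z(z,\cC^c(x))=D-1.
$$
Since $(D-1)/q\geq D/\Lambda$ and $q^2\leq\Lambda$, (D2) holds for some $(\alpha,\beta)$.

Let $r=\Lambda^{25(m-1)}$. Apply the induction hypothesis inside an arbitrary $r$-tree, with $d_{\alpha\beta}$ lowered by one and the other integers unchanged. None of the original targets is met. So this $r$-tree contains an $(\alpha,\beta)$-homogeneous $(d_{\alpha\beta}-1)$-tree, which is (D1). Now Lemma \ref{lem:doubling} gives a contradiction.

Finally, take all $d_{\alpha\beta}$ equal to $d$. We get $2^d\geq n$ leaves spanning at most two colors at depth $\Lambda^{25q^2d}=2^{O_q(d^2)}$, and hence at every larger depth.
\end{proof}

\subsection{Three colors}

For a monochromatic set we need (D2) with $\alpha=\beta$. The next lemma is the only place where the number three is used.

\begin{lemma}\label{lem:three}
Suppose that $\Lambda\geq\max\{64,18n\}$ and $\Lambda^{25}\leq D<2^\Lambda$. If a nodal $3$-coloring on $\{0,1\}^D$ has no monochromatic set of size $n$, then (D2) holds with $\alpha=\beta$ for some split and some color.
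\end{lemma}

\begin{proof}
Suppose not. We build sets $\{0,1\}^D=S_0\supseteq S_1\supseteq\dots\supseteq S_{3n}$, leaves $z_i\in S_i$ and colors $c_i$ such that
\begin{enumerate}
\item $z_i\notin S_{i+1}$, and $z_i$ extends no node of $S_{i+1}$;
\item all nodes of $S_{i+1}$ are in $\cC^{c_i}(z_i)$;
\item $\log|S_{i+1}|\geq\log|S_i|-3D/\Lambda$.
\end{enumerate}
By (3), $\log|S_i|\geq D/2$ throughout.

Given $S_i$, take a split $(X,Z)$ in it by Lemma \ref{lem:split}. For $(x,z)\in X\times Z$, call a color $c$ \emph{heavy in $X$} if $I_X(x,\cC^c(z))\geq D/\Lambda$, and \emph{heavy in $Z$} if $I_Z(z,\cC^c(x))\geq D/\Lambda$. By assumption, for more than half of the pairs no color is heavy on both sides. As there are only three colors, each such pair has at most one heavy color on one of the two sides. So there are a side and a color $c_i$ such that, for at least $1/12$ of all pairs, no color other than $c_i$ is heavy on that side.

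Say that the side is $X$, the other case being symmetric. Then for some $z_i\in Z$, at least $|X|/12$ of the leaves $x \in X$ satisfy
$$
I_X(x,\cC^{c_i}(z_i))\geq\log|X|-2D/\Lambda.
$$
Lemma \ref{lem:prune} gives $S_{i+1}\subseteq X$ satisfying (2), with
$$
\log|S_{i+1}|\geq\log|S_i|-\log(24D)-2D/\Lambda.
$$
This implies (3), since $\log (24D)\leq\Lambda+5\leq D/\Lambda$. Property (1) holds because $(X,Z)$ is a split.

By (1) and (2), $\{z_i,z_j,z_k\}$ has color $c_i$ whenever $i<j<k<3n$. Some $n$ of the $c_i$ are equal, and the corresponding leaves form a monochromatic set. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $d=\lceil\log n\rceil$ and $\Lambda=2^{d+a}$, where the absolute constant $a\geq6$ is so large that $\Lambda^{75d}<2^\Lambda$ for all $d\geq1$.

We claim the following for integers $0\leq d_0,d_1,d_2\leq d$ with sum $m$. A nodal $3$-coloring of depth $\Lambda^{25m}$ with no monochromatic set of size $n$ has, for some $c$, a $(c,c)$-homogeneous $d_c$-tree.

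We use induction on $m$, and may assume that all $d_c$ are positive. Suppose that the claim fails. Lemma \ref{lem:three} gives a color $c$ for which (D2) holds with $\alpha=\beta=c$. By the induction hypothesis, with $d_c$ lowered by one, every $\Lambda^{25(m-1)}$-tree contains a $(c,c)$-homogeneous $(d_c-1)$-tree. So Lemma \ref{lem:doubling} gives a $(c,c)$-homogeneous $d_c$-tree, a contradiction.

With $d_0=d_1=d_2=d$, the claim shows that depth $\Lambda^{75d}=2^{O(d^2)}$ forces a monochromatic set of size $n$.

For optimality we recall the coloring behind Theorem \ref{thm:CFS}, to check that it is nodal. Let $n$ be large and $D=\lfloor n^{(d-1)/5}\rfloor$. Join two levels with probability $1-n^{-1/2}$, independently. The expected numbers of independent sets of size $d$ and of cliques of size $n-1$ both tend to $0$. So there is a graph $G$ on the levels with neither.

If $z$ does not extend $u$, let $F(u,z)=2$ when $|u|$ and $|u\wedge z|$ are not adjacent in $G$. Otherwise, let $F(u,z)$ be $0$ or $1$ according as $z$ lies to the right or to the left of $u$.

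Any two comparable nodes of a set $S$ are the two nodes of some triple in $S$. Suppose that $|S|=n$. If $S$ is monochromatic in color $0$ or $1$, then its $n-1$ nodes form a chain, and their levels form a clique. If $S$ is monochromatic in color $2$, then it has a chain of $d$ nodes, and their levels form an independent set. Both are impossible.
\end{proof}

\section{The Doubling Lemma}\label{s:doubling}

In this section we prove Lemma \ref{lem:doubling}, keeping its notation. For $B\subseteq Z$, let
\begin{align*}
N_B&=\{x\in X: \text{every node of $B$ is in }\cC^\beta(x)\},\\
\cC_B&=\bigcap_{b\in B}\cC^\alpha(b).
\end{align*}
By Lemma \ref{lem:predict}, fix a predictor $g_B$ which makes at most $\rk(N_B,\cC_B)$ mistakes on $\cC_B$ along each element of $N_B$.

It suffices to find an $(\alpha,\beta)$-homogeneous $d$-tree $B\subseteq Z$ and $x\in N_B$ such that
\begin{equation}\label{eq:goal}
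g_B \text{ makes at least $r$ mistakes on $\cC_B$ along $x$.}
\end{equation}
Indeed, $N_B$ then contains an $r$-tree with all its nodes in $\cC_B$. By (D1), this tree contains an $(\alpha,\beta)$-homogeneous $d$-tree $A$. By the definitions of $N_B$ and $\cC_B$, the $(d+1)$-tree $A\cup B$ is $(\alpha,\beta)$-homogeneous.

We reach \eqref{eq:goal} in four steps.
\begin{enumerate}
\item We replace $Z$ by a small set $Z^*$, whose elements have short descriptions.
\item We choose $x$ which is poorly predicted by every predictor that can be described by a short list of elements of $Z^*$.
\item We find sets $Z_1,\ldots,Z_s\subseteq Z^*$, every transversal of which is a candidate for $B$. They will have the property that reweighting them cannot make the color $\alpha$ rare at many of the relevant levels of $x$.
\item We choose many levels at random, and bias a random transversal $B$ towards giving color $\alpha$ at these levels. The bias due to one level can be simulated from a short list that does not depend on this level. So step (2) shows that many of the levels are mistakes.
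\end{enumerate}

We use the parameters
\begin{gather*}
s=2^d\leq\Lambda,\qquad w=\Lambda^3r,\qquad k=\Lambda^4r,\qquad W=\Lambda^{12}r,\qquad \ell=\Lambda^{10},\\
\gamma=\Lambda^{-3},\qquad \eta=\Lambda^{-4},\qquad \delta=\Lambda^{-5},\qquad\theta=\Lambda^{-9}.
\end{gather*}
Let $\mu$ and $\nu$ be the uniform probability measures on $X$ and $Z$.

\subsection{The construction of $Z^*$}

\begin{lemma}\label{lem:window}
There are a node $h$, a set $Z^*\subseteq Z_h$ and a set $X^*\subseteq X$ such that the following hold.
\begin{enumerate}
\item Each $v\in\{0,1\}^W$ has $|Z^*_{hv}|\leq1$. In particular, $|Z^*|\leq 2^W$.
\item $\mu(X^*)\geq\Lambda^{-14}/2$.
\item For each $x\in X^*$, there is $Y\subseteq Z^*$ with $\log|Y|\geq W/(2\Lambda)$, such that all nodes of $Y$ are in $\cC^\beta(x)$ and $I_X(x,\cC^\alpha(z))\geq D/\Lambda$ for all $z\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the levels into $\Lambda^{13}$ intervals of length $W$. For a pair $(x,z)$ as in (D2), some interval contributes at least $W/\Lambda$ to $I_Z(z,\cC^\beta(x))$. So one interval does this for a set $R$ of such pairs with $(\mu\times\nu)(R)\geq\Lambda^{-14}$. Let $j_0$ be its first level.

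Choose $h$ of length $j_0$ with probability $\nu(h)$. For $v\in\{0,1\}^W$ let $p(v)=\nu(hv)/\nu(h)$, and if $p(v)>0$ choose $z_v$ uniformly from $Z_{hv}$. Put
$$
V_x=\{v: p(v)>0,\ (x,z_v)\in R\}.
$$
The expectation of $\sum_x\mu(x)p(V_x)$ is $(\mu\times\nu)(R)$. Fix a choice for which this sum is at least $\Lambda^{-14}$. Let $Z^*$ be the set of all $z_v$, and let $X^*=\{x: p(V_x)\geq\Lambda^{-14}/2\}$. Then (1) and (2) hold.

Let $x\in X^*$. With respect to $p$, every $v\in V_x$ has content at least $W/\Lambda$ on $\{u: hu\in\cC^\beta(x)\}$. By Lemma \ref{lem:prune}, $V_x$ has a subset with all its nodes in this set, of size at least
$$
\tfrac12\Lambda^{-14}2^{W/\Lambda}\geq2^{W/(2\Lambda)}.
$$
The corresponding leaves $z_v$ form the required $Y$.
\end{proof}

\subsection{The choice of $x$}

An \emph{entry} is a pair $(z,e)\in Z^*\times\{0,1\}$. It is \emph{accepted at} a node $u$ if $e=1$ or $F(u,z)=\alpha$. A \emph{table} $\Omega$ consists of $s$ lists of $\ell$ entries each.

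Each table defines a predictor $g^\Omega$ as follows. If every list has an entry accepted at $u$, take the first such entry from each list, let $B$ be the set of their first coordinates, and put $g^\Omega(u)=g_B(u)$. Otherwise put $g^\Omega(u)=0$.

\begin{lemma}\label{lem:generic}
There is $x\in X^*$ with the following property. For every table $\Omega$ and every $z\in Z^*$ with $I_X(x,\cC^\alpha(z))\geq D/\Lambda$, the predictor $g^\Omega$ makes more than $\gamma D$ mistakes on $\cC^\alpha(z)$ along $x$.
\end{lemma}

\begin{proof}
We have $2\sqrt\gamma\leq1/(2\Lambda)$. So by Lemma \ref{lem:count}, each pair $(\Omega,z)$ rules out a set of measure at most $2^{-D/(2\Lambda)}$. The logarithm of the number of pairs is at most
$$
s\ell(W+1)+W\leq3\Lambda^{23}r\leq D/(4\Lambda).
$$
Hence the measure ruled out is at most $2^{-D/(4\Lambda)}$, which is less than $\mu(X^*)$.
\end{proof}

From now on $x$ is fixed, and $Y$ is the set given for $x$ by Lemma \ref{lem:window}(3). Note that $x\in N_B$ for every $B\subseteq Y$. For $z\in Y$, let
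$$
M(z)=\{j<D: F(x\uh j,z)=\alpha\}.
$$

\subsection{The construction of $Z_1,\ldots,Z_s$}

A probability measure $\pi$ on a finite set $S$ is \emph{mild} if $\pi(z)\leq\theta^{-k}/|S|$ for all $z\in S$. If $S \subseteq Y$, then a level $j$ is \emph{poor for $\pi$} when $\pi\{z: j\in M(z)\}<\eta$.

\begin{lemma}\label{lem:stable}
There are $z_0\in Y$, nonempty sets $Z_1,\ldots,Z_s\subseteq Y$ and a set $L$ of levels such that
\begin{enumerate}
\item[(Z1)] $\{b_1,\ldots,b_s\}$ is an $(\alpha,\beta)$-homogeneous $d$-tree whenever $b_i\in Z_i$ for all $i$;
\item[(Z2)] $|M(z_0)-L|\leq2\eta D$;
\item[(Z3)] for each $i$ and each mild $\pi$ on $Z_i$, at most $\delta D$ levels in $L$ are poor for $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty $S\subseteq Y$, let
$$
f(S)=\max_v\Big(\log|S_{hv}|-\frac{W-|v|}{4\Lambda}\Big),
$$
where $v$ ranges over the strings of length at most $W$ with $S_{hv}\neq\emptyset$. Taking $v$ to be empty, we see that
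\begin{equation}\label{eq:fY}
f(Y)\geq W/(4\Lambda)\geq16\Lambda^{10}r.
\end{equation}

We first show that, if $f(S)\geq w$ and $v$ attains the maximum, then there are $Z_1,\ldots,Z_s\subseteq S_{hv}$ satisfying (Z1) and
\begin{equation}\label{eq:Zi}
|Z_i|\geq2^{-w-1-\Lambda r}\,|S_{hv}|\quad\text{for all } i.
\end{equation}

By Lemma \ref{lem:window}(1), $W-|v|\geq\log|S_{hv}|\geq w$. By maximality, every $t\in\{0,1\}^w$ satisfies $|S_{hvt}|\leq2^{-w/(4\Lambda)}|S_{hv}|$. Call $t$ \emph{large} if $|S_{hvt}|\geq2^{-w-1}|S_{hv}|$. The large strings account for at least half of $S_{hv}$. So their number is at least
$$
2^{w/(4\Lambda)-1}\geq2^{\Lambda r}\geq(w+1)^r.
$$
By Lemma \ref{lem:predict}(2), there is an $r$-tree $T \subseteq \{0,1\}^w$ of large strings.

Choose a uniformly random leaf $b_t\in S_{hvt}$ for each $t\in T$, independently. These leaves form an $r$-tree, so by (D1) some $s$ of them form an $(\alpha,\beta)$-homogeneous $d$-tree. There are at most $2^{rs}\leq2^{\Lambda r}$ subsets of $T$ of size $s$. Hence there are $t_1,\ldots,t_s$ such that $\{b_{t_1},\ldots,b_{t_s}\}$ is such a tree with probability at least $2^{-\Lambda r}$.

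The nodes of this tree, and the position of each leaf relative to each node, depend only on $t_1,\ldots,t_s$. So homogeneity is a conjunction of separate conditions on the individual leaves: the $i$-th prescribes $F(u,b_{t_i})$ for the nodes $u$ of the tree that $b_{t_i}$ does not extend. Let $Z_i$ be the set of leaves in $S_{hvt_i}$ satisfying the $i$-th condition. Then (Z1) holds. The product of the ratios $|Z_i|/|S_{hvt_i}|$ is at least $2^{-\Lambda r}$, and \eqref{eq:Zi} follows.

\medskip

Now we proceed in rounds. We maintain a nonempty set $S\subseteq Y$ and a set $L$ of levels with
\begin{equation}\label{eq:invariant}
|M(z)-L|\leq2\eta(D-|L|)\quad\text{for all }z\in S.
\end{equation}
Initially $S=Y$ and $L$ is the set of all levels. In each round, take $v$ and $Z_1,\ldots,Z_s$ as above. If (Z3) holds, then we stop and let $z_0$ be any element of $S$. In this case \eqref{eq:invariant} gives (Z2).

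Otherwise, there are $i$, a mild $\pi$ on $Z_i$, and a set $K\subseteq L$ of more than $\delta D$ levels which are poor for $\pi$. The $\pi$-expectation of $|M(z)\cap K|$ is less than $\eta|K|$. So the set
$$
S'=\{z\in Z_i: |M(z)\cap K|\leq2\eta|K|\}
$$
has $\pi(S')\geq1/2$. As $\pi$ is mild, $|S'|\geq\theta^k|Z_i|/2$. Replace $(S,L)$ by $(S',L-K)$. This preserves \eqref{eq:invariant}. Since $S'\subseteq S_{hv}$, inequality \eqref{eq:Zi} gives
$$
f(S')\geq f(S)-(w+\Lambda r+2+9k\log\Lambda)\geq f(S)-2\Lambda^5r.
$$

Each replacement removes more than $\delta D$ levels from $L$, so there are fewer than $\Lambda^5$ replacements. By \eqref{eq:fY}, we always have $f(S)\geq14\Lambda^{10}r\geq w$. Thus every round can be carried out, and the process stops.
\end{proof}

\subsection{The construction of $B$}

For a finite sequence $J$ of levels, let $\pi_i^J$ be the probability measure on $Z_i$ which gives to $z$ a weight proportional to
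$$
\theta^{\,|\{m\,:\ J(m)\notin M(z)\}|}.
$$
It does not depend on the order of $J$, and it is mild if $J$ has length at most $k$.

Choose levels $j_1,\ldots,j_k$ uniformly and independently. Given $J=(j_1,\ldots,j_k)$, choose $b_i$ according to $\pi_i^J$, independently for $1\leq i\leq s$. Let $B=\{b_1,\ldots,b_s\}$. Call an index $m$ \emph{successful} if $j_m$ occurs only once in $J$ and is a mistake of $g_B$ on $\cC_B$ along $x$.

\begin{lemma}\label{lem:success}
Each index is successful with probability at least $\gamma/2$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider the index $k$. We generate $(J,B)$ in another way.

First choose $J'=(j_1,\ldots,j_{k-1})$. Then, independently for each $i$, form an infinite list of independent entries $(z,e)$. Here $z$ is chosen according to $\pi_i^{J'}$, and independently $e=1$ with probability $\theta$. Only now choose $j=j_k$. Let $b_i$ be the first coordinate of the first entry in the $i$-th list which is accepted at $x\uh j$.

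An entry with first coordinate $z$ is accepted with probability $1$ if $j\in M(z)$, and with probability $\theta$ otherwise. So, given $J$, the $b_i$ exist almost surely, are independent, and have the distributions $\pi_i^J$, as required.

Let $\Omega$ be the table formed by the first $\ell$ entries of each list. The point of this procedure is that $j$ is independent of $(J',\Omega)$. Since $z_0\in Y$, Lemma \ref{lem:generic} applies to $(\Omega,z_0)$ whatever $\Omega$ is. So, with probability at least $\gamma$,
\begin{equation}\label{eq:event}
j\in M(z_0)\quad\text{and}\quad x(j)\neq g^\Omega(x\uh j).
\end{equation}

Consider five exceptional events.
\begin{enumerate}
\item[(E1)] $j\in M(z_0)-L$. By (Z2), the probability is at most $2\eta=2\Lambda^{-4}$.
\item[(E2)] $j\in L$, and $j$ is poor for some $\pi_i^{J'}$. By (Z3) and the independence of $j$ from $J'$, the probability is at most $s\delta\leq\Lambda^{-4}$.
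\item[(E3)] For some $i$, $j$ is not poor for $\pi_i^{J'}$ and yet $j\notin M(b_i)$. Given $J$, let $p_i=\pi_i^{J'}\{z:j\in M(z)\}$. If $p_i\geq\eta$, then $j\notin M(b_i)$ with probability
$$
\frac{\theta(1-p_i)}{p_i+\theta(1-p_i)}\leq\frac\theta\eta.
$$
So the probability of this event is at most $s\theta/\eta\leq\Lambda^{-4}$.
\item[(E4)] Some list of $\Omega$ has no entry accepted at $x\uh j$. The probability is at most $s(1-\theta)^\ell\leq\Lambda e^{-\Lambda}\leq\Lambda^{-4}$.
\item[(E5)] $j$ occurs in $J'$. The probability is at most $k/D\leq\Lambda^{-4}$.
\end{enumerate}
Together they have probability at most $6\Lambda^{-4}\leq\gamma/2$.

Suppose that \eqref{eq:event} holds and none of these events occurs. Excluding (E1), (E2) and (E3) gives $j\in M(b_i)$ for all $i$, that is, $x\uh j\in\cC_B$. Excluding (E4) gives $g^\Omega(x\uh j)=g_B(x\uh j)$. So $j$ is a mistake of $g_B$ on $\cC_B$ along $x$. As (E5) is excluded too, the index $k$ is successful.
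\end{proof}

By Lemma \ref{lem:success}, some outcome has at least $\gamma k/2\geq r$ successful indices. Their levels are distinct, so \eqref{eq:goal} holds for this $B$. By (Z1), $B$ is an $(\alpha,\beta)$-homogeneous $d$-tree, and $x\in N_B$ because $B\subseteq Y$. This completes the proof of Lemma \ref{lem:doubling}.

\section{Several trees}\label{s:several}

One may try to escape Theorems \ref{thm:three} and \ref{thm:few} by placing several unrelated tree structures on the same set, and by letting each vertex of a triple interact with the opposite pair. We show that this gains little.

Let $e_1,\ldots,e_s:V\to\{0,1\}^L$ be injections, where $L\geq2$, and order $V$ by $e_1$. For distinct $x,y\in V$, put
$$
\varphi(x,y)=\big(e_1(x)\wedge e_1(y),\ldots,e_s(x)\wedge e_s(y)\big).
$$
Let $f$ be any function that takes a value of $\varphi$ and an element of $V$, and returns one of $m$ values. A coloring has \emph{format $(s,L,m)$} if, for some such data, the color of $x<y<z$ is a function of
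$$
\varphi(x,y),\quad\varphi(x,z),\quad\varphi(y,z),\quad f(\varphi(x,y),z),\quad f(\varphi(x,z),y),\quad f(\varphi(y,z),x).
$$

\begin{proposition}\label{prp:several}
If $\chi$ has format $(s,L,m)$ and $|V|\geq(m(2L)^s)^D$, then there is an injection of $\{0,1\}^D$ into $V$ along which $\chi$ pulls back to a nodal coloring.
\end{proposition}

\begin{proof}
We first observe the following about disjoint nonempty $X,Z\subseteq\{0,1\}^L$. They have subsets of relative size at least $1/(2L)$ which form a split, in one order or the other.

Suppose not. We descend from the root, keeping at least half of $X$ and half of $Z$ under the current node. At least one child of this node has at least $|X|/(2L)$ elements of $X$. Then its sibling has fewer than $|Z|/(2L)$ elements of $Z$. So the first child has at least $|Z|/(2L)$ elements of $Z$, and hence the sibling has fewer than $|X|/(2L)$ elements of $X$. Move to the first child. Each of the $L$ moves loses less than a $1/(2L)$ fraction of either set. We arrive at a leaf in $X\cap Z$, which is impossible.

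Now let $S\subseteq V$ with $|S|\geq2$. Apply Lemma \ref{lem:split} to $e_1$, and then the observation to each of $e_2,\ldots,e_s$. This gives $X<Z$ in $S$ such that $\varphi$ has a constant value $a$ on $X\times Z$. Shrink $X$ and $Z$ by a factor of at most $m$, so that $f(a,\cdot)$ is constant on each. Both sets still have size at least $|S|/(m(2L)^s)$.

Iterating this $D$ times, and picking one point from each final set, gives an order preserving injection of $\{0,1\}^D$ into $V$. Consider leaves $x,y,z$ with $z$ not extending $u=x\wedge y$. The value $\varphi(x,y)$ is determined by $u$. The common value $a=\varphi(x,z)=\varphi(y,z)$, the common value $f(a,x)=f(a,y)$, and the side on which $z$ lies are all determined by $u$ and $z$. So is $f(\varphi(x,y),z)$. Therefore the color is determined by $u$ and $z$.
\end{proof}

\begin{corollary}
For each $q$ there is $C_q$ with the following property. If a $q$-coloring has format $(s,L,m)$, $n\geq2$ and
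$$
\log|V|\geq n^{C_q\log n}\,\big(s\log(2L)+\log m\big),
$$
then some $n$ points span at most two colors. If $q\leq3$, then some $n$ points form a monochromatic set.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prp:several} with Theorems \ref{thm:three} and \ref{thm:few}.
\end{proof}

\section{Remarks and Questions}\label{s:questions}

The nodal hypothesis enters the proof of the Doubling Lemma in two essential ways. First, each leaf $x$ comes with a sequence of nodes that does not depend on $B$. So one predictor can consult different sets $B$ at different nodes. Second, once the nodes of $B$ are fixed, homogeneity is a condition on each leaf of $B$ separately. For an arbitrary coloring we have no substitute for either fact.

\begin{question}
Do Theorems \ref{thm:three} and \ref{thm:few} hold for all colorings? In particular, is $r_3(n;3)=2^{n^{\Theta(\log n)}}$?
\end{question}

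Each doubling costs a factor polynomial in $n$. Theorem \ref{thm:three} shows that this cannot be avoided for three colors and monochromatic sets. In the other cases we know of no such obstruction.

\begin{question}
Does depth $n^{O_q(1)}$ suffice in Theorem \ref{thm:few}? Does depth $n^{O(1)}$ force a monochromatic set of size $n$ in every nodal $2$-coloring?
\end{question}

\end{document}
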